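\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\PD}{\mathcal P_{\Delta^n}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\aD}{\alpha_{\Delta^n}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title[A short proof of the simplex transition]
{Minimum energy states for interacting particles:
a short proof of the simplex transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

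\begin{abstract}
For the pair potentials $|x|^\al/\al-|x|^\bt/\bt$ on $\R^n$ with
$\al>\bt\ge2$, Davies, Lim and McCann showed that a continuous, strictly
decreasing curve separates the exponents for which equal masses at the vertices
of a unit simplex minimize the energy from those for which they do not. We give
a short, self-contained proof of their theorem in every dimension $n\ge1$,
including uniqueness above the curve and degeneracy on it. The energy at
$(\al,\bt)=(4,2)$ is a constant plus a sum of squares. A pointwise comparison
with this energy replaces the second variation theory of local minimizers on
which the original proof rests. Continuity and strict monotonicity then follow
together, because the transition curve is the graph of a monotone involution.
\end{abstract}

\maketitle

\section{Introduction}

Differences of power laws are a standard model for particles which repel their
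near neighbours and attract distant ones. The shape of the ground states
depends on the strength of the repulsion \cite{BCLR,CFP}, and has been found
explicitly only in special ranges of exponents; see for example
\cite{Shells,Frank,FM,LM}. This note concerns the theorem of Davies, Lim and
McCann \cite{DLM} which describes the mildly repulsive exponents whose ground
states are regular simplices.

We use their notation. The energy of a Borel probability measure
$\mu\in\cP(\R^n)$, $n\ge1$, is
\[
\cE_W(\mu)=\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y),
\]
and the potentials of interest are $W_{\al,\bt}(x)=|x|^\al/\al-|x|^\bt/\bt$.
A \emph{unit simplex} has $n+1$ vertices at mutual distance one, and $\PD$ is
the set of uniform probability measures on such vertex sets. The measures with
finite first moment and mean zero form $\cP_0(\R^n)$. Put $4^*=3$ if $n=1$ and
$4^*=4$ if $n\ge2$. We prove the following three results, which are Theorems
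1.1, 1.2 and 1.5 of \cite{DLM}. The last is the main one.

\begin{theorem}[Minimizers at $(4,2)$]\label{T:corner}
The minimizers of $\cE_{W_{4,2}}$ which lie in $\cP_0(\R^n)$ are exactly the
$\mu\in\cP_0(\R^n)$ satisfying
\[
|x|^2=\frac n{2n+2}\quad\mu\text{-a.e.}\qquad\text{and}\qquad
\int x\otimes x\,d\mu(x)=\frac{\Id}{2n+2}.
\]
\end{theorem}

\begin{theorem}[Northeast comparison]\label{T:NE}
Suppose $\al>\bt>0$ and $\nu\in\PD$ minimizes $\cE_{W_{\al,\bt}}$. If
$\al'\ge\al$, $\al'>\bt'\ge\bt$ and $(\al',\bt')\ne(\al,\bt)$, then
\[
\argmin_{\cP(\R^n)}\cE_{W_{\al',\bt'}}=\PD
\qquad\text{and}\qquad
\argmin_{\R^n}\,(W_{\al',\bt'}*\nu)=\spt\nu .
\]
\end{theorem}

\begin{theorem}[The simplex transition]\label{T:main}
To each $\bt\ge2$ corresponds a number $\aD(\bt)\in[\bt,\infty)$ with the
following properties.
\begin{enumerate}
\item[(a)] If $\al>\aD(\bt)$, the set of minimizers of $\cE_{W_{\al,\bt}}$ on
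$\cP(\R^n)$ is $\PD$.
\item[(b)] If $\bt<\al<\aD(\bt)$, no element of $\PD$ is a minimizer.
\item[(c)] If $\al=\aD(\bt)$ and $\nu\in\PD$, then
\[
\PD\subseteq\argmin_{\cP(\R^n)}\cE_{W_{\al,\bt}}
\qquad\text{and}\qquad
\spt\nu\subseteq\argmin_{\R^n}\,(W_{\al,\bt}*\nu),
\]
and at least one of these inclusions is proper.
\item[(d)] There is $\bt_n\in(2,4^*)$ such that $\aD(\bt)=\bt$ for
$\bt\ge\bt_n$, while $\aD$ is a continuous, strictly decreasing map of
$[2,\bt_n]$ onto $[\bt_n,4^*]$. In particular $\aD(2)=4^*$.
\end{enumerate}
\end{theorem}

The difficulty lies in (c) and (d). In \cite{DLM} they are obtained from three
limiting arguments, one for (c) and one for each side of continuity. These use
the existence of global minimizers and $\Gamma$-convergence. Their essential
input is a theorem of Lim and McCann \cite[Corollary 4.3]{LM}, proved by a
second variation analysis: measures on the vertices of a unit simplex are local
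minimizers in the $\infty$-Wasserstein metric, with a radius of minimality
that is uniform in $\al$. The case $n=1$ draws further on \cite{Shells} and
\cite{KKLS}. We know of no other proof; the later works \cite{Davies,LS} quote
the theorem from \cite{DLM}.

Our proof needs none of these results. Its main new step is
Lemma~\ref{L:local}, which shows in a few lines that the global inequality at
$(4,2)$ already contains all the local minimality required. The second is to
deduce from (c) that the threshold, continued across the diagonal $\al=\bt$,
is its own inverse. This gives (d) with no further limits. The corner
$(4^*,2)$ is treated by completing squares, also when $n=1$. Beyond calculus
and Fubini's theorem, we use only the weak compactness of the probability
measures on a closed ball, and we use it once.

\begin{remark}[Borrowed ideas]
The rescaled kernel \eqref{kernel} is, up to an additive constant, that of
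\cite{DLM}. Its symmetry, monotonicity and extension to the diagonal are found
there too, and our deduction of Theorem~\ref{T:NE} from monotonicity is theirs.
The compactness argument in Proposition~\ref{P:open} is a reduced form of one
in \cite{DLM}, which follows \cite{LM2}. The moment expansion at $(4,2)$ comes
from Lopes \cite{Lopes} and \cite{DLM}. Lemma~\ref{L:finite} shifts mass
between two atoms as Motzkin and Straus do \cite{MS}, and so recovers discrete
forms of the Euler--Lagrange equation \cite{BCLR} and of the diameter bound of
\cite{CFP,KKLS}.
\end{remark}

\section{Completing squares at $(\al,\bt)=(4^*,2)$}

For $p=(\al,\bt)\in(0,\infty)^2$ set $k_p(0)=1$ and, for $r>0$,
\begin{equation}\label{kernel}
k_p(r)=
\begin{cases}
1+\dfrac{\bt r^\al-\al r^\bt}{\al-\bt}&\text{if }\al\ne\bt,\\[2ex]
1+r^\al(\al\log r-1)&\text{if }\al=\bt.
\end{cases}
\end{equation}
Write
\[
K_p(x)=k_p(|x|),\qquad Q_p(\mu)=\iint K_p(x-y)\,d\mu(x)\,d\mu(y),
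\qquad c=\frac1{n+1}.
\]
If $\al>\bt$ then $K_p=1+\frac{\al\bt}{\al-\bt}W_{\al,\bt}$, so replacing
$W_{\al,\bt}$ by $K_p$ changes none of the sets of minimizers above. Since
$k_p(0)=1$ and $k_p(1)=0$, for all $p$ and all $\nu\in\PD$ we have
\begin{equation}\label{value}
Q_p(\nu)=c\qquad\text{and}\qquad K_p*\nu=c\quad\text{on }\spt\nu .
\end{equation}

\begin{definition}[Good and strict pairs]
The pair $p$ is \emph{good} if $Q_p\ge c$ on $\cP(\R^n)$. It is \emph{strict}
if $Q_p>c$ outside $\PD$ and, for $\nu\in\PD$, also $K_p*\nu>c$ outside
$\spt\nu$.
\end{definition}

Thus $p$ is good exactly when unit simplices minimize, and strict pairs are
good. The choice of $\nu$ is immaterial, as all unit simplices are congruent.
Both notions are symmetric in $\al$ and $\bt$, because $k_p$ is.

\begin{proof}[Proof of Theorem \ref{T:corner}]
Here $k_{4,2}(r)=(1-r^2)^2$. If $Q_{4,2}(\mu)<\infty$, then $\mu$ has a finite
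fourth moment by Fubini's theorem, and we may translate it to have mean zero.
With $I=\int x\otimes x\,d\mu$ and $\lambda=1/(2n+2)$, expanding
$|x-y|^2=|x|^2+|y|^2-2x\cdot y$ gives
\begin{align*}
Q_{4,2}(\mu)&=1-4\Tr I+2\int|x|^4\,d\mu+2(\Tr I)^2+4\Tr(I^2)\\
&=c+2\int(|x|^2-n\lambda)^2\,d\mu+2(\Tr I-n\lambda)^2
+4\Tr\big((I-\lambda\Id)^2\big).
\end{align*}
Hence in every dimension
\begin{equation}\label{quartic}
Q_{4,2}\ge c\quad\text{on }\cP(\R^n),
\end{equation}
and a centered measure gives equality exactly under the two stated conditions.
By \eqref{value} the value $c$ is attained.
\end{proof}

\begin{lemma}[The corner is degenerate]\label{L:corner}
The pair $(4^*,2)$ is good but not strict.
\end{lemma}

\begin{proof}
For $n\ge2$ the pair is good by \eqref{quartic}. It is not strict, since
Theorem~\ref{T:corner} shows that the uniform measure on a sphere of radius
$\sqrt{n/(2n+2)}$ is a minimizer.

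Let $n=1$, so that $c=\frac12$ and $k_{3,2}(r)=1+2r^3-3r^2$. As before we may
assume $\mu$ has a finite third moment and mean zero. Put
\[
A(t)=\int(t-x)_+\,d\mu(x),\qquad B(t)=\int(x-t)_+\,d\mu(x),\qquad
u=\min\{A,B\}.
\]
Then $A(t)-B(t)=t$, so $AB=u(u+|t|)$ and
$\int u\,dt=\int_{-\infty}^0A\,dt+\int_0^\infty B\,dt=\frac12\int x^2\,d\mu$.
Using $(y-x)_+^3=6\int(t-x)_+(y-t)_+\,dt$, we find
\[
\iint|x-y|^2\,d\mu\,d\mu=4\int u\,dt,\qquad
\iint|x-y|^3\,d\mu\,d\mu=12\int u(u+|t|)\,dt .
\]
Since $u(u-s)\ge-s_+^2/4$ for $u\ge0$ and $s\in\R$,
\[
Q_{3,2}(\mu)=1+24\int u\big(u+|t|-\tfrac12\big)\,dt
\ge1-6\int\big(\tfrac12-|t|\big)_+^2\,dt=\tfrac12 .
\]
So $(3,2)$ is good. It is not strict, because midway between the two atoms of
$\nu$ the potential $K_{3,2}*\nu$ equals $k_{3,2}(\frac12)=\frac12$.
\end{proof}

\section{Comparing exponents}

\begin{lemma}[The kernel increases with each exponent]\label{L:kernel}
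The function $k_p(r)$ is nonnegative and jointly continuous on
$(0,\infty)^2\times[0,\infty)$. For $r\notin\{0,1\}$ it is strictly increasing
in $\al$ and in $\bt$.
\end{lemma}

\begin{proof}
For $r>0$ let $T$ be the triangle with vertices $(0,0)$, $(\al\log r,0)$ and
$(0,\bt\log r)$. Direct integration gives
\[
k_p(r)=\iint_Te^{s+t}\,ds\,dt,
\]
an instance of the Hermite--Genocchi formula for divided differences. For
$r\ne1$ the triangle grows strictly with each exponent. Continuity follows by
dominated convergence: as $r\to0$ the triangles exhaust the negative quadrant,
over which the integral is $1$.
\end{proof}

\begin{proposition}[Northeast of good is strict]\label{P:NE}
Let $p$ be good and $\nu\in\PD$. Then $K_p*\nu\ge c$ on $\R^n$. Every $q\ne p$
with $q\ge p$ in both coordinates is strict.
\end{proposition}

\begin{proof}
The function $t\mapsto Q_p((1-t)\nu+t\delta_x)$ on $[0,1]$ is smallest at
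$t=0$, where its derivative is $2(K_p*\nu(x)-c)$. This gives the first claim.

At most $n+1$ points $x_0,x_1,\dots$ of $\R^n$ can be at mutual distance one,
because the Gram matrix $\frac12(1+\delta_{ij})$ of the vectors $x_i-x_0$ is
nonsingular. So each $x\notin\spt\nu$ is at a distance other than $0$ or $1$
from some vertex, and Lemma~\ref{L:kernel} gives
$K_q*\nu(x)>K_p*\nu(x)\ge c$.

The same lemma gives $Q_q(\mu)\ge Q_p(\mu)\ge c$ for every $\mu$. If
$Q_q(\mu)=c$, then $|x-y|\in\{0,1\}$ for $\mu\otimes\mu$-almost all pairs, and
hence for all $x,y\in\spt\mu$. Thus $\mu$ consists of at most $n+1$ atoms at
mutual distance one, whose masses satisfy $\sum m_i=1$ and
$\sum m_i^2=1/(n+1)$. The equality case of the Cauchy--Schwarz inequality
forces $\mu\in\PD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:NE}]
The pair $(\al,\bt)$ is good, so $(\al',\bt')$ is strict. Now use
\eqref{value}.
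\end{proof}

\section{The transition curve}

We show that all pairs near a strict pair in $(2,\infty)^2$ are good, and read
off Theorem~\ref{T:main} from this fact. A last subsection, which the theorem
does not need, estimates the threshold.

\subsection{Perturbing a strict pair}

\begin{lemma}[No better competitor lies near a simplex]\label{L:local}
For each $\ga>2$ there is $\delta>0$ with the following property. If
$\nu\in\PD$ and every point of $\spt\mu$ is within distance $\delta$ of
$\spt\nu$, then $Q_{\al,\bt}(\mu)\ge c$ for all $\al,\bt\ge\ga$.
\end{lemma}

\begin{proof}
Let $h=2k_{\ga,\ga}-k_{4,2}$, that is,
$h(r)=2+2r^\ga(\ga\log r-1)-(1-r^2)^2$. Then
\begin{align*}
h(r)&=1+2r^2+o(r^2)&&\text{as }r\to0,\\
h(r)&=(\ga^2-4)(r-1)^2+o\big((r-1)^2\big)&&\text{as }r\to1 .
\end{align*}
So we can choose $\delta\in(0,\frac12)$ with $h\ge1$ on $[0,2\delta]$ and
$h\ge0$ on $[1-2\delta,1+2\delta]$. Let $m_0,\dots,m_n$ be the masses which
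$\mu$ gives to the closed $\delta$-balls about the vertices. We have
$h(|x-y|)\ge1$ if $x$ and $y$ lie in the same ball, and $h(|x-y|)\ge0$ if they
lie in different balls. By Lemma~\ref{L:kernel}, \eqref{quartic} and
Cauchy--Schwarz,
\[
2Q_{\al,\bt}(\mu)\ge Q_{4,2}(\mu)+\iint h(|x-y|)\,d\mu\,d\mu
\ge c+\sum_{i=0}^nm_i^2\ge2c.\qedhere
\]
\end{proof}

\begin{lemma}[Finitely supported competitors]\label{L:finite}
If $p\in[2,\infty)^2$ is not good, there is a finitely supported
$\mu\in\cP(\R^n)$ such that
\[
K_p*\mu(x)=Q_p(\mu)<c\quad\text{and}\quad K_p(x-y)\le1
\qquad\text{for all }x,y\in\spt\mu .
\]
Its support has diameter at most $\sqrt e$.
\end{lemma}

\begin{proof}
Take $\mu_0$ with $Q_p(\mu_0)<c$. On the empirical measure of $N$ independent
samples from $\mu_0$, the expected value of $Q_p$ is
$\frac1N+(1-\frac1N)Q_p(\mu_0)$, which is less than $c$ for large $N$. So some
finite set carries a probability measure with $Q_p<c$. Let $\mu$ minimize $Q_p$
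among the probability measures on that set. For $x,y\in\spt\mu$ and small $t$
of either sign,
\begin{align*}
0&\le Q_p(\mu+t\delta_x-t\delta_y)-Q_p(\mu)\\
&=2t\big(K_p*\mu(x)-K_p*\mu(y)\big)+2t^2\big(1-K_p(x-y)\big).
\end{align*}
Hence $K_p*\mu$ is constant on $\spt\mu$, where it must equal its mean
$Q_p(\mu)$, and $K_p(x-y)\le1$. Finally $k_p(r)\ge k_{2,2}(r)>1$ for
$r>\sqrt e$.
\end{proof}

\begin{proposition}[Strict pairs have good neighbourhoods]\label{P:open}
If $p\in(2,\infty)^2$ is strict, then all pairs sufficiently close to $p$ are
good.
\end{proposition}

\begin{proof}
Suppose $p_j\to p$ and no $p_j$ is good. We may assume
$p_j\in[\ga,\infty)^2$ for some $\ga>2$; let $\delta$ be given by
Lemma~\ref{L:local}. Choose $\mu_j$ for $p_j$ by Lemma~\ref{L:finite}, and
translate it into the closed ball of radius $\sqrt e$ about the origin. Along a
subsequence, $\mu_j$ converges weakly to a probability measure $\nu$. Since
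$K_{p_j}\to K_p$ locally uniformly,
$Q_p(\nu)=\lim Q_{p_j}(\mu_j)\le c$. As $p$ is strict, $\nu\in\PD$.

Because $Q_{p_j}(\mu_j)<c$, Lemma~\ref{L:local} provides $x_j\in\spt\mu_j$ at
distance more than $\delta$ from $\spt\nu$. Along a further subsequence
$x_j\to x\notin\spt\nu$, and
\[
K_p*\nu(x)=\lim_{j\to\infty}K_{p_j}*\mu_j(x_j)\le c .
\]
This contradicts the strictness of $p$.
\end{proof}

\subsection{The threshold is an involution}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma~\ref{L:finite}, goodness of $p\in[2,\infty)^2$ can be tested on
finitely supported measures, for which $Q_p$ is continuous in $p$. So the good
pairs in $[2,\infty)^2$ form a closed set. For $\bt\in[2,4^*]$ put
\[
a(\bt)=\min\{\al\ge2\mid(\al,\bt)\text{ is good}\}.
\]
By Lemma~\ref{L:corner} and Proposition~\ref{P:NE}, this defines a
nonincreasing map of $[2,4^*]$ into itself. The same two results show that
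$(\al,2)$ is good if and only if $\al\ge4^*$. Hence $a(2)=4^*$ and, by
symmetry, $a(4^*)=2$ and $a(\bt)>2$ for $\bt<4^*$. It follows that
\begin{equation}\label{edge}
(a(\bt),\bt)\text{ is good but not strict, for each }\bt\in[2,4^*].
\end{equation}
Indeed, at the two endpoints this is Lemma~\ref{L:corner}. In between, both
coordinates exceed $2$, so if the pair were strict, Proposition~\ref{P:open}
would contradict the minimality of $a(\bt)$.

By \eqref{edge} and Proposition~\ref{P:NE}, no pair $(a(\bt),\bt')$ with
$\bt'<\bt$ is good. By symmetry, this says that
\[
a(a(\bt))=\bt .
\]
So $a$ is a nonincreasing bijection of $[2,4^*]$ onto itself, and is therefore
strictly decreasing and continuous. It has a unique fixed point $\bt_n$, which
lies in $(2,4^*)$. Define $\aD(\bt)=a(\bt)$ for $\bt\le\bt_n$ and
$\aD(\bt)=\bt$ for $\bt\ge\bt_n$. Then (d) holds.

If $\al>\aD(\bt)$, then $(\al,\bt)$ lies northeast of the good pair
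$(a(\bt),\bt)$ or of the good pair $(\bt_n,\bt_n)$. It is thus strict, which
gives (a). Part (b) follows from the definition of $a$. For $\bt<\bt_n$, the
inclusions in (c) follow from goodness and the first claim of
Proposition~\ref{P:NE}, and by \eqref{edge} they are not both equalities. For
$\bt\ge\bt_n$, part (c) is trivial because $W_{\bt,\bt}=0$.
\end{proof}

\begin{remark}[Potentials on the diagonal]
The potentials $D_\al(x)=|x|^\al(\al\log|x|-1)$ of \cite{DLM} satisfy
$K_{\al,\al}=1+D_\al$. By \eqref{edge} and Proposition~\ref{P:NE}, for $\al>0$
unit simplices minimize $\cE_{D_\al}$ if and only if $\al\ge\bt_n$, and they
are the only minimizers if $\al>\bt_n$.
\end{remark}

\subsection{Threshold upper bound and high dimensional limit}

The same tools recover the explicit upper bound of \cite[\S4]{DLM} and its
asymptotic sharpness. The two kernels compared below are those compared in
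\cite{DLM}, and the cross-polytope was used as a competitor by Davies
\cite{Davies}. We do not revisit the other lower bounds of \cite{DLM}.

\begin{proposition}[An asymptotically sharp bound]
Let $z=3/2$ if $n=1$ and $z=\sqrt2$ if $n\ge2$. For $\bt\ge2$ let $\al^*(\bt)$
be the largest solution $\al$ of $z^\al/\al=z^\bt/\bt$. Then
$\aD(\bt)\le\al^*(\bt)$, and $\aD(\bt)\to\al^*(\bt)$ as $n\to\infty$.
\end{proposition}

\begin{proof}
The function $z^t/t$ is strictly convex on $t>0$, is smallest at $b=1/\log z$,
and takes equal values at $2$ and $4^*$. So if $2<\bt<b$, then
$\al=\al^*(\bt)$ lies in $(\bt,4^*)$, and $g=k_{\al,\bt}-k_{4^*,2}$ is a
combination of four distinct powers of $r$. By Descartes' rule of signs, $g$
has at most three positive zeros, counted with multiplicity. These are a double
zero at $1$ and a zero at $z$. Since $g(r)>0$ for small $r>0$, we get $g\ge0$
on $[0,z]$, which is the set where $k_{\al,\bt}\le1$. If $(\al,\bt)$ were not
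good, the measure from Lemma~\ref{L:finite} would satisfy
$Q_{4^*,2}(\mu)\le Q_{\al,\bt}(\mu)<c$, contrary to Lemma~\ref{L:corner}. Thus
$\aD\le\al^*$ on $(2,b)$, and by continuity on $[2,b]$. In particular
$\bt_n\le b$, so $\aD(\bt)=\bt=\al^*(\bt)$ for $\bt\ge b$.

If $n\ge2$ and $\bt<\al<\al^*(\bt)$, then $k_{\al,\bt}(\sqrt2)<1$. The uniform
measure on the $2n$ points $\pm e_i/\sqrt2$ has
$Q_{\al,\bt}=(1+k_{\al,\bt}(\sqrt2))/(2n)$. For large $n$ this is less than
$1/(n+1)$, so $\aD(\bt)\ge\al$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLR} D.~Balagu\'e, J.~A.~Carrillo, T.~Laurent and G.~Raoul,
Dimensionality of local minimizers of the interaction energy,
\emph{Arch. Ration. Mech. Anal.} 209 (2013), 1055--1088.

\bibitem{CFP} J.~A.~Carrillo, A.~Figalli and F.~S.~Patacchini,
Geometry of minimizers for the interaction energy with mildly repulsive
potentials, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017);
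arXiv:1607.08660.

\bibitem{Davies} C.~Davies, Bounds and limiting minimizers for a family of
interaction energies, arXiv:2404.02322.

\bibitem{DLM} C.~Davies, T.~Lim and R.~J.~McCann, Classifying minimum energy
states for interacting particles: regular simplices,
\emph{Comm. Math. Phys.} 399 (2023); arXiv:2109.07091.

\bibitem{Shells} C.~Davies, T.~Lim and R.~J.~McCann, Classifying minimum energy
states for interacting particles: spherical shells,
\emph{SIAM J. Appl. Math.} 82 (2022); arXiv:2107.11718.

\bibitem{Frank} R.~L.~Frank, Minimizers for a one-dimensional interaction
energy, \emph{Nonlinear Anal.} 216 (2022); arXiv:2109.08929.

\bibitem{FM} R.~L.~Frank and R.~W.~Matzke, Minimizers for an aggregation model
with attractive-repulsive interaction,
\emph{Arch. Ration. Mech. Anal.} 249 (2025), article 15.

\bibitem{KKLS} K.~Kang, H.~K.~Kim, T.~Lim and G.~Seo, Uniqueness and
characterization of local minimizers for the interaction energy with mildly
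repulsive potentials, \emph{Calc. Var. Partial Differential Equations} 60
(2021); arXiv:1907.07004.

\bibitem{LM} T.~Lim and R.~J.~McCann, Isodiametry, variance, and regular
simplices from particle interactions, \emph{Arch. Ration. Mech. Anal.} 241
(2021); arXiv:1907.13593.

\bibitem{LM2} T.~Lim and R.~J.~McCann, Maximizing expected powers of the angle
between pairs of points in projective space,
\emph{Probab. Theory Related Fields} 184 (2022).

\bibitem{LS} T.~Lim and G.~Seo, Uniqueness and shape of simplex ground states
for aggregation--diffusion energies with mild repulsion, arXiv:2611.02890.

\bibitem{Lopes} O.~Lopes, Uniqueness and radial symmetry of minimizers for a
nonlocal variational problem, \emph{Commun. Pure Appl. Anal.} 18 (2019).

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof
of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

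\end{thebibliography}

\end{document}
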